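\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathptmx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tA}{{}^{\mathrm t}\!A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Boundedness of type $1,1$ operators]{Boundedness of type $1,1$ operators:
the exact condition on the twisted diagonal\\
Continuit\'e des op\'erateurs de type $1,1$ et condition exacte sur la
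diagonale tordue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.}
The operators of type $1,1$ and order $d$ that map $F^{s+d}_{p,q}$ boundedly
into $F^s_{p,q}$ are determined for all real $s$ and $1<p,q<\infty$ (with
$q\ge2$ if $s$ is an integer $\le0$). This covers every Sobolev space $H^s_p$,
and for $p=2$ it decides the endpoint left open by H\"ormander. Finitely many
derivatives of the symbol on the twisted diagonal define an energy. The
criterion tests its first variation on polynomials when $p\ge2$, and its second
variation when $p<2$. An example shows that the change at $p=2$ is unavoidable.

{\bf R\'esum\'e.}
On d\'etermine les op\'erateurs de type $1,1$ et d'ordre $d$ qui sont born\'es
de $F^{s+d}_{p,q}$ dans $F^s_{p,q}$, pour $s$ r\'eel et $1<p,q<\infty$ (avec
$q\ge2$ si $s$ est un entier $\le0$). Pour $p=2$ ceci r\`egle le cas limite
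laiss\'e ouvert par H\"ormander. Le crit\`ere porte sur la variation premi\`ere
($p\ge2$) ou seconde ($p<2$) d'une \'energie d\'efinie par le symbole sur la
diagonale tordue.
}

\section{Introduction}

A symbol belongs to $S^d_{1,1}(\R^n\times\R^n)$ when
$|D^\alpha_\eta D^\beta_xa(x,\eta)|\le C_{\alpha\beta}(1+|\eta|)^{d-|\alpha|+|\beta|}$.
The operator $a(x,D)u=(2\pi)^{-n}\int e^{ix\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta$
is defined on Schwartz functions, and the basic question is when it extends to a
bounded map
\begin{equation}\label{bd}
 a(x,D)\colon F^{s+d}_{p,q}(\R^n)\to F^s_{p,q}(\R^n).
\end{equation}
Here $1<p,q<\infty$ throughout, and $F^s_{p,2}=H^s_p$. For $s>0$ it always does,
by work of Stein, Meyer \cite{Mey}, Torres \cite{Tor} and Johnsen \cite{J04}.
Ching \cite{Chi} found a counterexample on $L_2$, and Johnsen \cite{J04} showed
that at $s=0$ the whole class is bounded from the smaller space $F^d_{p,1}$ to
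$L_p$.

For $s\le0$ the answer depends on the symbol. H\"ormander \cite{H88,H89} related
it to the behaviour of $\hat a(\xi,\eta)=\mathcal F_{x\to\xi}a(x,\eta)$ near the
twisted diagonal $\xi+\eta=0$. For $p=q=2$ he thus found the interval of
admissible $s$, apart from its endpoint. For other $p$, $q$ there are sufficient
conditions in \cite{J04,JLp,Park}. The problem of describing the bounded
operators is raised again, for $L_2$, in the final remarks of \cite{Jth}.

To state the solution, put
\[
 \sigma=-s\ge0,\qquad r=p',\qquad t=q'.
\]
Let $\Phi_0\in C_0^\infty$ be real and even, equal to $1$ for $|\xi|\le\frac54$
and to $0$ for $|\xi|\ge\frac32$, and define $\Phi_k$ by
$\Phi_0+\dots+\Phi_k=\Phi_0(2^{-k}\cdot)$. The derivatives of the symbol on the
twisted diagonal are recorded by
\begin{equation}\label{jets}
 b_{\alpha,k}=\frac{i^{|\alpha|}}{\alpha!}\,\mathcal F^{-1}_{\xi\to y}
 \Bigl(\partial_\eta^\alpha\bigl(\hat a(\xi,\eta)\Phi_k(\eta)\bigr)\big|_{\eta=-\xi}\Bigr).
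\end{equation}
These are bounded functions, cf.\ \eqref{mom} below. For
$\zeta=(\zeta_\alpha)_{|\alpha|<\sigma}\in\C^N$ set
\[
 \nu_y(\zeta)=\Bigl(\sum_{k\ge0}\Bigl|2^{k(\sigma-d)}
 \sum_{|\alpha|<\sigma}b_{\alpha,k}(y)\zeta_\alpha\Bigr|^t\Bigr)^{1/t}.
\]
If this is finite a.e., fix a measurable $N\times N$ matrix $W(y)$ with
$|W(y)\zeta|\approx\nu_y(\zeta)$, uniformly in $y$ and $\zeta$. For $q=2$ one
can take the square root of the Gram matrix; in general John's ellipsoid gives
such a $W$. Define
\begin{equation}\label{Lam}
 \Lambda v=W\cdot(\partial^\alpha v)_{|\alpha|<\sigma},\qquad
 \la\cL_Q(\pi_0,\pi),v\ra=\int_Q|\Lambda\pi_0|^{r-2}(\Lambda v,\Lambda\pi)\,dy .
\end{equation}
Here $\pi_0$, $\pi$ are polynomials, $Q$ is a cube and $(\cdot,\cdot)$ is the
inner product of $\C^N$. The distribution $\cL_Q(\pi,\pi)$ is, up to a factor,
the first variation at $\pi$ of the energy $\int_Q|\Lambda v|^r$. Likewise
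$\cL_Q(\pi_0,\cdot)$ corresponds to the second variation at $\pi_0$.

Below, cubes have sides parallel to the axes and side length $\ell(Q)\le1$, and
$\E$ is the mean over all choices of signs.

\begin{theorem}\label{main}
Let $a\in S^d_{1,1}$, $1<p,q<\infty$ and $s=-\sigma\le0$. If $s$ is an integer,
suppose $q\ge2$. Then \eqref{bd} holds if and only if both {\rm(i)} and
{\rm(ii)} do.

{\rm(i)} If $\sigma>0$, then $y\mapsto\nu_y(\zeta)$ is locally in $L_r$ for
every $\zeta$, and the following holds, with a fixed $C$, for all cubes $Q$ and
all polynomials of degree less than $\sigma$. When $p\ge2$,
\begin{equation}\label{I}
 \|\cL_Q(\pi,\pi)\|_{F^s_{p,q}}^p\le C\int_Q|\Lambda\pi|^r .
\end{equation}
When $p<2$, for every finite family of cubes $Q_i\subset Q$,
\begin{equation}\label{II}
 \E\Bigl\|\sum_i\pm\cL_{Q_i}(\pi_0,\pi_i)\Bigr\|_{F^s_{p,q}}^2
 \le C\Bigl(\int_Q|\Lambda\pi_0|^r\Bigr)^{1-\frac2r}
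 \sum_i\int_{Q_i}|\Lambda\pi_0|^{r-2}|\Lambda\pi_i|^2 .
\end{equation}

{\rm(ii)} If $\sigma$ is an integer, the numbers
$b_P=2^{k(\sigma-d)}\max_{|\alpha|=\sigma}\sup_P|b_{\alpha,k}|$, where $P$ is a
dyadic cube of side $2^{-k}$, satisfy $\sum_{P\subset Q}b_P^t|P|\le C|Q|$ for all
dyadic $Q$.
\end{theorem}

With the known case $s>0$, this settles the question on every $H^s_p$,
$1<p<\infty$, and on every $B^s_{p,p}=F^s_{p,p}$ with $s\notin\mathbb Z$. Only
the derivatives of order $\le|s|$ on the twisted diagonal itself matter. Besov
spaces with $p\ne q$, and integers $s\le0$ with $q<2$, are not treated.

For $-1\le s<0$ the polynomials are constants, and \eqref{I} is a condition of
Kerman--Sawyer type \cite{KS} on a scalar weight. For $s<-1$ there can be
cancellation, which depends on the direction of differentiation.

\begin{theorem}\label{ex}
There is an operator $B$ with symbol in $S^{-1}_{1,1}(\R^2\times\R^2)$ such that,
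for all $1<p,q<\infty$ and $s=-1-1/p'$:
\begin{itemize}
\item $\partial_2B$ is unbounded on $F^s_{p,q}$;
\item $\partial_1B$ satisfies \eqref{I}, and is bounded on $F^s_{p,q}$ if and
only if $p\ge2$.
\end{itemize}
The functions $b_{\alpha,k}$ of the two operators differ only by the interchange
of $\alpha=(1,0)$ and $\alpha=(0,1)$.
\end{theorem}

So \eqref{I} cannot replace \eqref{II} for any $p<2$. Moreover, \eqref{bd} cannot
be characterised by placing each sequence $(b_{\alpha,k})_k$ in a class that
depends only on $|\alpha|$.

Theorem~\ref{main} follows at once from the next two results.

\begin{proposition}\label{red}
Under the assumptions of Theorem~\ref{main}, \eqref{bd} is equivalent to
{\rm(ii)} together with
\begin{equation}\label{tr}
 \Bigl(\int\nu_y\bigl((\partial^\alpha v(y))_{|\alpha|<\sigma}\bigr)^r dy\Bigr)^{1/r}
 \le C\|v\|_{F^\sigma_{r,t}},\qquad v\in\cS(\R^n).
\end{equation}
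This inequality is void for $\sigma=0$. It forces $\nu_y(\zeta)$ to be locally
in $L_r$.
\end{proposition}

\begin{proposition}\label{trace}
Let $\sigma>0$ and let $W$ be any matrix function that is locally in $L_r$. Then
$\|\Lambda v\|_r\le C\|v\|_{F^\sigma_{r,t}}$ holds on $\cS(\R^n)$ if and only if
\eqref{I} holds, for $p\ge2$, respectively \eqref{II} holds, for $p<2$.
\end{proposition}

No doubling or Muckenhoupt condition is available for $W$, and its directions of
degeneracy may change from one scale to the next. This is the main difficulty.
It is met by two inductions on the dimension of the space of polynomials, in
Lemmas~\ref{maj} and \ref{proj}.

\section{On the proofs}

The following standard facts are used freely, cf.\ \cite{T}: the duality of
$F^\sigma_{r,t}$ and $F^{-\sigma}_{p,q}$, the maximal inequalities of
Fefferman--Stein and Peetre, and $F^0_{r,t}\subset L_r$ for $t\le2$. By $M$ is
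meant the Hardy--Littlewood maximal operator.

For a family $\cS$ of dyadic cubes, the children $\ch(S)$ of $S\in\cS$ are the
maximal members strictly contained in $S$. The smallest member containing a cube
$P$ is $S(P)$, and the \emph{corona} of $S$ is $\cC(S)=\{P\mid S(P)=S\}$. For a
sequence $z=(z_P)$, its restriction to $\cC(S)$ is written $z^S$, and
$\|z\|=\|(\sum|z_P|^t1_P)^{1/t}\|_r$.

Call $\cG$ \emph{sparse} if $\sum_{G'\in\ch(G)}|G'|\le|G|/2$ for all $G\in\cG$.
If the coronas of such a family cover the support of $z$, then
\begin{equation}\label{pyth}
 \|z\|^r\approx\sum_{G\in\cG}\|z^G\|^r .
\end{equation}
This is known, and the argument is short. The function
$g_G=(\sum_{\cC(G)}|z_P|^t1_P)^{1/t}$ is constant on each child of $G$. The sets
$E_G=G\setminus\bigcup\ch(G)$ are disjoint, and $|E_G|\ge|G|/2$. Hence
$\sum\|g_G\|_r^r\le3\|\sup g_G\|_r^r$. Conversely $\int g_Gh=\int g_Gh_G$, where
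$h_G$ is $1_Gh$ averaged over each child of $G$, and
$\sum\|h_G\|_p^p\le3\|Mh\|_p^p$. So $\|\sum g_G\|_r^r\le C\sum\|g_G\|_r^r$.

For a cube $Q$ with centre $x_Q$, put
$\pi_{Q,\beta}=\ell(Q)^{\sigma-|\beta|}(x-x_Q)^\beta$. Let $\chi_Q$ be a dilate
of a fixed cut-off function, equal to $1$ on $2Q$ and supported in $3Q$. Since
$r>1$ and $\sigma\ge0$,
\begin{equation}\label{bump}
 \|\chi_Q\pi_{Q,\beta}\|_{F^\sigma_{r,t}}\le C|Q|^{1/r}.
\end{equation}
The binomial formula gives, for $y\in Q$,
\begin{equation}\label{binom}
 \ell(Q)^{\sigma-|\alpha|}(x-y)^\alpha=\sum_{\beta\le\alpha}c_\beta(y)\pi_{Q,\beta}(x),
 \qquad|c_\beta(y)|\le C .
\end{equation}

\subsection{Proof of Proposition~\ref{red}}
Let $K_k(x,y)$ be the kernel of $a(x,D)\Phi_k(D)$, and set
$\tA_kv(y)=\int K_k(x,y)v(x)\,dx$. Integration by parts gives, for every $l$,
\[
 |K_k|+2^{-k}|\nabla_xK_k|\le C_l2^{k(n+d)}(1+2^k|x-y|)^{-l}.
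\]
It also shows that \eqref{jets} means
\begin{equation}\label{mom}
 b_{\alpha,k}(y)=\frac1{\alpha!}\int(x-y)^\alpha K_k(x,y)\,dx,\qquad\text{so}\quad
 |b_{\alpha,k}|\le C2^{k(d-|\alpha|)} .
\end{equation}
Since $\tA_k$ is $\Phi_k(D)$ composed with the transpose of $a(x,D)$, duality
turns \eqref{bd} into
\begin{equation}\label{dual}
 \bigl\|(2^{k(\sigma-d)}\,\tA_kv)_k\bigr\|_{L_r(\ell_t)}\le C\|v\|_{F^\sigma_{r,t}} .
\end{equation}

Write $v_j=\Phi_j(D)v$ and $v^k=v_0+\dots+v_k$. For $j\le k$ and any $\gamma$,
\[
 |\partial^\gamma v_j(x)|\le C2^{j|\gamma|}(1+2^j|x-y|)^nMv_j(y).
\]
So Taylor's formula at $y$ gives
\[
 \Bigl|\tA_kv_j-\sum_{|\alpha|\le\sigma}b_{\alpha,k}\partial^\alpha v_j\Bigr|
 \le C2^{kd}2^{(j-k)([\sigma]+1)}Mv_j .
\]
For $j>k$, one writes $v_j$ as a divergence and integrates by parts to get
$|\tA_kv_j|\le C2^{kd}2^{k-j}Mv_j$. In this case also
$|b_{\alpha,k}\partial^\alpha v_j|\le C2^{kd}2^{(j-k)|\alpha|}Mv_j$. Summation
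yields, for some $\varepsilon>0$,
\[
 2^{k(\sigma-d)}\Bigl|\tA_kv-\sum_{|\alpha|<\sigma}b_{\alpha,k}\partial^\alpha v
 -\sum_{|\alpha|=\sigma}b_{\alpha,k}\partial^\alpha v^k\Bigr|
 \le C\sum_j2^{-\varepsilon|j-k|}2^{j\sigma}Mv_j .
\]
The right-hand side has $L_r(\ell_t)$-norm at most $C\|v\|_{F^\sigma_{r,t}}$. For
non-integer $\sigma$ this proves the equivalence of \eqref{dual} and \eqref{tr}.

For integer $\sigma$ it remains to show that \eqref{dual} implies (ii), and that
(ii) controls the terms with $|\alpha|=\sigma$. By the John--Nirenberg inequality
in \cite[Cor.~5.7]{FJ}, (ii) is equivalent to
\begin{equation}\label{JN}
 \|(b_P)_{P\subset Q}\|^r\le C|Q|\qquad\text{for all dyadic }Q .
\end{equation}

Suppose \eqref{dual} holds and let $|\beta|\le\sigma$. On $Q$ one has, for
$2^{-k}\le\ell(Q)$,
\[
 2^{k(\sigma-d)}\bigl|\tA_k\bigl((1-\chi_Q)\pi_{Q,\beta}\bigr)\bigr|\le C(2^k\ell(Q))^{-1}.
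\]
Hence \eqref{bump} and Peetre's inequality show that the sequence
$2^{k(\sigma-d)}\sup_P|\tA_k\pi_{Q,\beta}|$, indexed by $P\subset Q$ with
$\ell(P)=2^{-k}$, has norm $O(|Q|^{1/r})$. Now \eqref{binom} and \eqref{mom} give
\eqref{JN}.

Suppose \eqref{JN} holds and let $|\alpha|=\sigma$. Then $h=M\partial^\alpha v$
satisfies $\|h\|_r\le C\|v\|_{F^\sigma_{r,t}}$, because $t\le2$. On a cube $P$ of
side $2^{-k}$ one has $|\partial^\alpha v^k|\le Ch_P$, where $h_P$ is the mean of
$h$ over $P$. Start from the unit cubes, and let the children of $G$ be the
maximal $P$ with $h_P>2h_G$. This family is sparse, so \eqref{pyth} gives
\[
 \|(b_Ph_P)\|^r\le C\sum_Gh_G^r|G|\le C\|Mh\|_r^r ,
\]
as required. Finally, local integrability of $\nu_y(\zeta)^r$ follows by
inserting $\chi_Q\pi_{Q,\beta}$ in \eqref{tr} and using \eqref{binom}. \qed

\subsection{Proposition~\ref{trace}: necessity and discretisation}
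If $\Lambda$ is bounded, the functional $v\mapsto\int(\Lambda v,c)$ has
$F^s_{p,q}$-norm at most $C\|c\|_p$. Taking
$c=1_Q|\Lambda\pi|^{r-2}\Lambda\pi$ gives \eqref{I}. For $p<2$, put
$w=1_Q|\Lambda\pi_0|^{r-2}$ and $c=wf$ with $f=\sum\pm1_{Q_i}\Lambda\pi_i$.
H\"older's inequality gives
$\|c\|_p^2\le(\int_Q|\Lambda\pi_0|^r)^{1-2/r}\int w|f|^2$, and \eqref{II} follows
by averaging over the signs.

For sufficiency, note that \eqref{II} contains \eqref{I} as the case of a single
cube. So \eqref{I} may be assumed for all $p$. Let $m$ be the largest integer
below $\sigma$, let $\delta=\sigma-m>0$, and let $\lambda_\alpha$ be the columns
of $W$. Set
\[
 \omega_P=1_P\sum_{|\alpha|\le m}\ell(P)^{\sigma-|\alpha|}|\lambda_\alpha|,\qquad
 \theta_P=\frac1{|P|}\int\omega_P^r .
\]
For $\pi=\pi_{P,\beta}$ one has
$\int_P|\Lambda\pi|^r=\la\cL_P(\pi,\pi),\chi_P\pi\ra$. By \eqref{I} and
\eqref{bump} this is $O(|P|)$. Together with \eqref{binom},
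\begin{equation}\label{ball}
 \omega_P\le C\sum_{|\beta|\le m}1_P|\Lambda\pi_{P,\beta}|,\qquad\theta_P\le C .
\end{equation}

An \emph{atom} for $P$ is a function $\psi_P$ supported in $3P$ with
$|\partial^\gamma\psi_P|\le\ell(P)^{\sigma-|\gamma|}$ for $|\gamma|\le m+2$. The
atomic decomposition theorem \cite{FJ} needs no moment conditions here, as
$\sigma>0$ and $r,t>1$. It states that
\begin{equation}\label{synth}
 \Bigl\|\sum z_P\psi_P\Bigr\|_{F^\sigma_{r,t}}\le C\|z\| ,
\end{equation}
and that every $v\in F^\sigma_{r,t}$ is the sum of such a series, convergent in
norm, with $\|z\|\le C\|v\|_{F^\sigma_{r,t}}$.

Consider the $3^n$ dyadic grids of cubes $2^{-j}([0,1[^n+k+(-1)^je)$, where
$e\in\{0,\frac13,\frac23\}^n$. A set of diameter less than $2^{-j}/3$ lies in a
cube of side $2^{-j}$ from one of them. By a partition of unity, $v$ is therefore
the sum of boundedly many atomic series, each over a single grid and with
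$\operatorname{supp}\psi_P\subset P$. By Fatou's lemma it suffices to treat
finite sums, and different unit cubes do not interact.

So let $\cD$ consist of finitely many generations of dyadic subcubes of a unit
cube $Q_0$. Take atoms supported in their cubes, with $\psi_P=0$ in the last
generation, and set
\[
 \Theta z=\sum_{P\in\cD}z_P\Lambda\psi_P .
\]
The goal is $\|\Theta z\|_r\le C\|z\|$, with $C$ independent of these choices.

Clearly $|\Lambda\psi_P|\le\omega_P$. If $U\subset P$ and $\pi$ is the Taylor
polynomial of $\psi_P$ of degree $m$ at $x_U$, then
\begin{equation}\label{tay}
 |\Lambda(\psi_P-\pi)|\le C\,\frac{\ell(U)}{\ell(P)}\,\omega_P\qquad\text{on }U .
\end{equation}

Define $\cG\subset\cD$ by starting from $Q_0$ and taking as children of $G$ the
maximal $P$ with $\theta_P>2\theta_G(\ell(P)/\ell(G))^{r\delta}$. Since
$\omega_P\le(\ell(P)/\ell(G))^\delta\omega_G$ for $P\subset G$, this family is
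sparse. Put $\Omega_G=\sum_{P\in\cC(G)}|z_P|\omega_P$. By \eqref{ball}, the cubes
$j$ generations below $G$ contribute at most $C2^{-j\delta}\|z^G\|$ to
$\|\Omega_G\|_r$. Hence, by \eqref{pyth},
\begin{equation}\label{Om}
 \sum_{G\in\cG}\|\Omega_G\|_r^r\le C\sum_{G\in\cG}\|z^G\|^r\le C\|z\|^r .
\end{equation}

\subsection{Sufficiency for $p<2$}
The tool is a majorisation of vector-valued processes on a tree.

\begin{lemma}\label{maj}
Let $V$ be a vector space of dimension $N$ and let $\tau\ge1$. Let a finite
family of dyadic cubes with largest member $Q$ be given. For each of its cubes
$P$, let $\mu_P$ be the $\tau$th power of a seminorm on $V$, and suppose
$\sum\mu_{P_i}\le\mu_P$ for disjoint $P_i\subset P$. For vectors $\pi_P\in V$
with $\pi_Q=0$, put
\[
 \Var\pi=\sup_{\cS\ni Q}\ \sum_{S\in\cS}\ \sum_{S'\in\ch(S)}\mu_{S'}(\pi_{S'}-\pi_S),
\]
the supremum being over subfamilies. Then there are subfamilies
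$\cS_1,\dots,\cS_N$ containing $Q$, and vectors $e^k_S$ for $S\in\cS_k$, with two
properties. Each $\pi_P$ is a combination of $e^1_{S_1(P)},\dots,e^N_{S_N(P)}$
with coefficients of modulus at most $1$, and
\[
 \sum_k\sum_{S\in\cS_k}\mu_S(e^k_S)\le C_{N,\tau}\Var\pi .
\]
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise fix a linear form $\phi\ne0$ and write
$\phi_P=\phi(\pi_P)$. Let $\rho_P$ be the minimum of $\mu_P$ on $\{\phi=1\}$,
attained at $f_P$. Then $|\phi(f)|^\tau\rho_P\le\mu_P(f)$ for all $f$.

Build $\cS_N$ from $Q$ by taking as children of $S$ the maximal $P$ with
\[
 |\phi_P|>2|\phi_S|\qquad\text{or}\qquad\mu_P(f_S)>2^{\tau+1}\rho_P .
\]
A child of the first kind has
$|\phi_{S'}|^\tau\rho_{S'}\le2^\tau\mu_{S'}(\pi_{S'}-\pi_S)$. Over the remaining
children, $\sum|\phi_{S'}|^\tau\rho_{S'}\le\frac12|\phi_S|^\tau\rho_S$. Therefore
$\sum_S|\phi_S|^\tau\rho_S\le2^{\tau+1}\Var\pi$. So the vectors
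$e^N_S=2\phi_Sf_S$ have the required bound. Moreover
$\pi'_P=\phi_Pf_{S_N(P)}$ is a multiple of $e^N_{S_N(P)}$ by a number of modulus
at most $1$.

To estimate $\Var\pi'$, let $U'$ be a child of $U$ in an arbitrary subfamily. If
$U$ and $U'$ lie in the same corona of $\cS_N$, then
\[
 \mu_{U'}(\pi'_{U'}-\pi'_U)\le2^{\tau+1}|\phi_{U'}-\phi_U|^\tau\rho_{U'}
 \le2^{\tau+1}\mu_{U'}(\pi_{U'}-\pi_U).
\]
If not, the left-hand side is at most
$2^\tau(\mu_{U'}(e^N_{S_N(U')})+\mu_{U'}(e^N_{S_N(U)}))$. For fixed $S$, the
cubes $U'$ with $S_N(U')=S\ne S_N(U)$ are disjoint subsets of $S$, and so are
those with $S_N(U)=S\ne S_N(U')$. These pairs therefore contribute at most
$C\sum\mu_S(e^N_S)$.

Thus $\Var\pi'\le C\Var\pi$, and the induction hypothesis applies to $\pi-\pi'$,
which takes values in $\ker\phi$.
\end{proof}

The lemma will be applied to the partial sums of the atomic series. For
$U\in\cD$, let $V_U=\sum_{P\supsetneq U}z_P\psi_P$, and let $\pi_U$ be its Taylor
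polynomial of degree $m$ at $x_U$. Put
\[
 \eta_U=1_U|\Lambda(V_U-\pi_U)|,\qquad\Theta^\sharp z=\sup_U1_U|\Lambda V_U| .
\]
Note that $|\Theta z|\le\Theta^\sharp z$.

Let $\tau\ge2$, let $w$ be a weight, and let $z$ be supported on the subcubes of
some $Q\in\cD$. Denote by $\kappa$ the norm of $\Theta$ from such sequences into
$L_\tau(w)$; it is finite in the two cases used below. With
$\mu_U(\pi)=\int_U|\Lambda\pi|^\tau w$ and
$\Xi^\tau=\sum_P|z_P|^\tau\int\omega_P^\tau w$, one has
\begin{equation}\label{var}
 \sum_U\int\eta_U^\tau w\le C\,\Xi^\tau,\qquad
 \Var\pi\le C(\kappa\|z\|+\Xi)^\tau .
\end{equation}
Indeed, \eqref{tay} and H\"older's inequality give
$\eta_U^\tau\le C1_U\sum_{P\supsetneq U}\frac{\ell(U)}{\ell(P)}|z_P|^\tau\omega_P^\tau$,
which proves the first estimate. If $S'\in\ch(S)$ in some subfamily, then
$|\Lambda(\pi_{S'}-\pi_S)|\le|\Theta z^S|+\eta_S+\eta_{S'}$ on $S'$. Since
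$\tau\ge2$, one has pointwise
$\sum_S|\Theta z^S|^\tau\le\E|\Theta\sum_S\pm z^S|^\tau$. The second estimate
follows, because changes of sign do not affect $\|z\|$.

\emph{Step 1: a local estimate in $L_2$.}
Fix $Q\in\cD$ and a polynomial $\pi_0$ of degree $\le m$. Put
$w=1_Q|\Lambda\pi_0|^{r-2}$ and $H=(\int_Q|\Lambda\pi_0|^r)^{1/2-1/r}$. The claim
is that, for $z$ supported on the subcubes of $Q$,
\begin{equation}\label{loc}
 \|\Theta^\sharp z\|_{L_2(w)}\le CH\|z\| .
\end{equation}

By \eqref{synth}, $\sum|z_P||\la u,\tilde\psi_P\ra|\le C\|z\|\|u\|_{F^s_{p,q}}$
for arbitrary atoms $\tilde\psi_P$. Since $\max|c_i|\le\E|\sum\pm c_i|$,
condition \eqref{II} yields
\begin{equation}\label{max}
 \sum_P|z_P|\max_i|\la\cL_{Q_i}(\pi_0,\pi_i),\tilde\psi_P\ra|
 \le CH\|z\|\Bigl(\sum_i\int_{Q_i}|\Lambda\pi_i|^2w\Bigr)^{1/2}.
\end{equation}
Apply this to the family of pairs $(P,|z_P|\pi_{P,\beta})$, with $\tilde\psi_P$ a
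fixed multiple of $\chi_P\pi_{P,\beta}$. The result is
$\sum|z_P|^2\int_P|\Lambda\pi_{P,\beta}|^2w\le CH^2\|z\|^2$. In view of
\eqref{ball}, this says that $\Xi\le CH\|z\|$ for $\tau=2$.

By \eqref{var}, Lemma~\ref{maj} now gives polynomials $e^k_S$ with
$\sum_{k,S}\int_S|\Lambda e^k_S|^2w\le C(\kappa+H)^2\|z\|^2$. Since
$\Theta^\sharp z\le\sum_k\sup_S1_S|\Lambda e^k_S|+\sup_U\eta_U$, it follows that
\[
 \|\Theta^\sharp z\|_{L_2(w)}\le C(\kappa+H)\|z\| .
\]
To bound $\kappa$, expand the square along the chain of cubes containing a given
point:
\[
 |\Theta z|^2=\sum_P\bigl(2\operatorname{Re}(z_P\Lambda\psi_P,\Lambda V_P)
 +|z_P\Lambda\psi_P|^2\bigr).
\]
Integrate against $w$. The last terms, and the errors made by replacing $V_P$
with $\pi_P$, amount to at most $C\,\Xi^2$. Writing $\pi_P$ in terms of the
$e^k_S$ and using \eqref{max},
\[
 \int|\Theta z|^2w\le2\sum_k\sum_P|z_P|\max_{S\in\cS_k}
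 |\la\cL_S(\pi_0,e^k_S),\psi_P\ra|+C\,\Xi^2\le CH(\kappa+H)\|z\|^2 .
\]
Thus $\kappa^2\le CH(\kappa+H)$. So $\kappa\le CH$, and \eqref{loc} is proved.

\emph{Step 2: from $L_2$ to $L_r$.}
Now take $\tau=r$, $w=1$ and $Q=Q_0$, so that $\kappa$ is the norm to be
estimated. By \eqref{Om}, $\Xi\le C\|z\|$. Apply Lemma~\ref{maj} to the process
$(\pi_G)_{G\in\cG}$. This gives $\cS_k\subset\cG$ and $e^k_S$ with
\[
 Z:=\sum_{k,S}\int_S|\Lambda e^k_S|^r\le C(\kappa+1)^r\|z\|^r .
\]
Let $z^{k,S}$ be the sum of the $z^G$ with $S_k(G)=S$. Then
$\sum_{k,S}\|z^{k,S}\|^r\le C\|z\|^r$ by \eqref{pyth}. The function
$\eta=\sup_G(\eta_G+|\Theta z^G|)$ has $\|\eta\|_r\le C\|z\|$, by \eqref{Om} and
\eqref{var}. The key pointwise inequality is
\begin{equation}\label{path}
 |\Theta z|^r\le C\eta^r+C\sum_{k,S}1_S|\Lambda e^k_S|^{r-1}\,\Theta^\sharp z^{k,S}.
\end{equation}

To prove it, fix $y$ with $h=|\Theta z(y)|>8\eta(y)$. Let
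$G_0\supsetneq\dots\supsetneq G_J$ be the cubes of $\cG$ containing $y$. Put
$u_j=\Lambda V_{G_j}(y)$ and $u_{J+1}=\Theta z(y)$. Then $u_0=0$ and
$u_{j+1}-u_j=\Theta z^{G_j}(y)$.

Let $j_0$ be the last index with $|u_{j_0}|\le h/2$. For $j_0\le j\le J$ one has
$|u_j|\ge3h/8$, hence $|\Lambda\pi_{G_j}(y)|\ge h/4$. So each such $j$ belongs to
an interval $\{j\mid S_k(G_j)=S\}$ for which $|\Lambda e^k_S(y)|\ge h/4N$.
Split $[j_0,J]$ into consecutive pieces, each contained in a different one of
these intervals. The increment of $u$ over a piece is a difference of two partial
sums of $\Theta z^{k,S}(y)$. Hence $h/2\le2\sum\Theta^\sharp z^{k,S}(y)$, where
the sum is over pairs $(k,S)$ with $|\Lambda e^k_S(y)|\ge h/4N$. This gives
\eqref{path}.

By the Cauchy--Schwarz inequality and \eqref{loc}, with $Q=S$ and $\pi_0=e^k_S$,
\[
 \int_S|\Lambda e^k_S|^{r-1}\Theta^\sharp z^{k,S}
 \le C\Bigl(\int_S|\Lambda e^k_S|^r\Bigr)^{1/p}\|z^{k,S}\| .
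\]
So \eqref{path} and H\"older's inequality give
\[
 \|\Theta z\|_r^r\le C\|z\|^r+CZ^{1/p}\|z\|\le C(\kappa+1)^{r-1}\|z\|^r .
\]
Therefore $\kappa\le C$. \qed

\subsection{Sufficiency for $p\ge2$}
Here the argument runs on the dual side. The spaces $L_p$ and $L_r$ of
$\C^N$-valued functions on $Q_0$ are regarded as real spaces, with the pairing
$\la c,f\ra=\operatorname{Re}\int(c,f)$. Put $Jf=|f|^{r-2}f$. The next lemma
provides substitutes for conditional expectations.

\begin{lemma}\label{proj}
Let $p\ge2$ and let $X\subset L_r$ have finite dimension. There are linear maps
$E_P$ on $L_p(P)$, $P\in\cD$, with the following properties. Here $E_Pc$ means
$E_P(1_Pc)$, $R_Pc=1_Pc-E_Pc$, and $C$ depends only on $p$ and $\dim X$.

{\rm(a)} $\|E_P\|\le C$, $R_Pc\perp X$, and $E_Pc=0$ if $1_Pc\perp X$.

{\rm(b)} For every $\cS\subset\cD$, the maps $D_S=R_S-\sum_{S'\in\ch(S)}R_{S'}$
satisfy $\sum_S\|D_Sc\|_p^p\le C\|c\|_p^p$.

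{\rm(c)} For $Q\in\cD$ and $f\in X$, let $\cR(Q,f)$ consist of the $P\subset Q$
such that $R_{P'}Jf=0$ whenever $P\subset P'\subset Q$. If seminorms $A_P$ on
$L_p(P)$ satisfy $\sum_{P\in\cR(Q,f)}A_P(Jf)^p\le\int_Q|f|^r$ for all $Q$ and
$f$, then $\sum_PA_P(E_Pc)^p\le C\|c\|_p^p$.
\end{lemma}

\begin{proof}
For $X=0$ take $E_P=0$. Given $E_P$ for $X$, maps $\tilde E_P$ will be
constructed for $\tilde X=X+\R\xi$.

\emph{Construction.}
Let $\rho_P$ be the minimum of $\int_P|f|^r$ over $f\in\xi+X$, attained at $f_P$.
Then $\sum\rho_{P_i}\le\rho_P$ for disjoint $P_i\subset P$. Build $\cT$ from
$Q_0$ as follows. If $\rho_T>0$, the children of $T$ are the maximal $P$ with
$\rho_P\le(1-\varepsilon)\int_P|f_T|^r$. If $\rho_T=0$, there are none. Thus
\begin{equation}\label{pack}
 \sum_{T\in\cT,\ T\subset U}\rho_T\le\varepsilon^{-1}\rho_U\qquad(U\in\cD).
\end{equation}
On cubes with $\rho_P=0$, the quantities $x_P$, $\beta_P$, $\gamma_P$ below are
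set equal to $0$, so that $\tilde E_P=E_P$. Such cubes contribute nothing to the
estimates.

For the other cubes $P\in\cC(T)$, put
\[
 c_T=Jf_T,\qquad\mu(P)=\int_P|f_T|^r\approx\rho_P,\qquad
 x_P(c)=\frac{\la R_Pc,\xi\ra}{\mu(P)}=\frac{\la R_Pc,f_T\ra}{\mu(P)} .
\]
Since $r\le2$, one has $|f-g|^r\le|f|^r-r\operatorname{Re}(Jf,g)+C|g|^r$. Use
this with $f=f_T$ and $g\in1_PX$, $\|g\|_r^r=\varepsilon\mu(P)$. As
$\rho_P>(1-\varepsilon)\mu(P)$, it follows that
\[
 |\la c_T,g\ra|\le C(\varepsilon\mu(P))^{1/p}\|g\|_r\qquad\text{for all }g\in1_PX .
\]
By (a), the adjoint of $E_P$ is bounded and maps into $1_PX$. Hence
$|x_P(c_T)-1|\le C\varepsilon^{1/p}$, and $\varepsilon$ is fixed so that this is
at most $\frac12$. Define
\[
 \gamma_P=R_Pc_T,\qquad\beta_P(c)=x_P(c)/x_P(c_T),\qquad
 \tilde E_Pc=E_Pc+\beta_P(c)\gamma_P .
\]
Then $\|\gamma_P\|_p^p\le C\rho_P$ and $|x_P(c)|^p\rho_P\le C\|1_Pc\|_p^p$, and
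(a) for $\tilde X$ follows.

\emph{A maximal estimate.}
Call numbers $n_P\ge0$ \emph{admissible} if
$\sum_{P\in\cC(T),\,P\subset U}n_P\le C\rho_U$ whenever $U\in\cC(T)$. By
\eqref{pack}, the same bound then holds for the sum over all $P\subset U$. For
such numbers,
\begin{equation}\label{emb}
 \sum_Pn_P|\beta_P(c)|^p\le C\|c\|_p^p .
\end{equation}
To see this, build $\cS$ from the maximal cubes with $x_P=x_P(c)\ne0$, taking as
children of $S$ the maximal $P$ with $|x_P|>2|x_S|$. The sum in \eqref{emb} is at
most $CZ$, where $Z=\sum_S|x_S|^p\rho_S$. Now $R_S=\sum_{S'\subset S}D_{S'}$, the
sum being over $\cS$, and $D_{S'}c\perp X$. Therefore
$|x_S|\rho_S\le\sum_{S'\subset S}\|D_{S'}c\|_p\rho_{S'}^{1/r}$. By (b),
\[
 Z\le\sum_{S'}\|D_{S'}c\|_p\rho_{S'}^{1/r}\sum_{S\supset S'}|x_S|^{p-1}
 \le C\|c\|_pZ^{1/r},
\]
which proves \eqref{emb}.

\emph{Proof of {\rm(c)} for $\tilde X$.}
If $R_Pc=0$, then $\tilde R_Pc=0$. So the hypothesis for $\tilde X$ implies the
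one for $X$, and $\sum A_P(E_Pc)^p\le C\|c\|_p^p$. Next, $\tilde R_Pc_T=0$ for
all $P\in\cC(T)$. The hypothesis with $f=f_T$, and the estimate just obtained
with $c=1_Uc_T$, show that the numbers $A_P(\gamma_P)^p$ are admissible. Now
apply \eqref{emb}.

\emph{Proof of {\rm(b)} for $\tilde X$.}
Fix $\cS$. Call $S'\in\ch(S)$ \emph{inner} if $S$ and $S'$ lie in the same
$\cC(T)$, and \emph{outer} otherwise. For $U\in\cC(T)$ define a seminorm by
\[
 Y_U(c)^p=\sum_{S\in\cS\cap\cC(T),\ S\subset U}\ \ \sum_{S'\text{ inner}}
 |x_{S'}(c)-x_S(c)|^p\mu(S').
\]
The main work is to show that
\begin{equation}\label{Y}
 Y_U(c)\le C\|1_Uc\|_p,\qquad\sum_{T\in\cT}Y_T(c)^p\le C\|c\|_p^p .
\end{equation}

Fix $T$ and put $m_P(g)=\la1_Pg,f_T\ra/\mu(P)$. This is the mean over $P$, for
the measure $|f_T|^rdy$, of a scalar function whose $L_p$-norm for that measure
is at most $\|g\|_p$. Put
$A_S(g)^p=\sum_{S'\text{ inner}}|m_{S'}(g)-m_S(g)|^p\mu(S')$ for
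$S\in\cS\cap\cC(T)$, and $A_P=0$ for other cubes. Then
$\sum_{S\subset Q}A_S(g)^p\le C\|1_Qg\|_p^p$. This is the usual inequality for
martingale differences, obtained by interpolation between $p=2$ and $p=\infty$.
Furthermore,
\[
 x_{S'}(c)-x_S(c)=(m_{S'}-m_S)(c-E_Sc)-m_{S'}(D_Sc).
\]
So (b) and (c) for $X$, applied to $1_Uc$, give the first part of \eqref{Y}.

For the second part, let $D^{\cT}_T$ be the maps in (b) for the family $\cT$, and
write
\[
 1_Tc=E_Tc+D^{\cT}_Tc+\sum_{T'\in\ch(T)}\beta_{T'}(c)\gamma_{T'}
 +\sum_{T'\in\ch(T)}\tilde R_{T'}c .
\]
The last sum is annihilated by every $x_P$ with $P\in\cC(T)$. The two middle
terms are handled by the first part of \eqref{Y}, together with (b) and
\eqref{emb} respectively. For $\sum_TY_T(E_Tc)^p$ it suffices to check the
hypothesis of (c), up to a constant, for the seminorms $Y_T$, $T\in\cT$.

Let $g=Jf$ with $f\in X$, and let $T\in\cR(Q,f)$. Let $U$ range over the maximal
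subcubes of $Q$ that are not in $\cR(Q,f)$. Since $x_P(g)=0$ for
$P\in\cR(Q,f)$, a pair $(S,S')$ contributes to $Y_T(g)^p$ only if $S'\subset U$
for some such $U$, and then $U\in\cC(T)$. The pairs with $S\subset U$ give
$Y_U(g)^p\le C\|1_Ug\|_p^p$. For the other pairs $x_S(g)=0$ and the cubes $S'$
are disjoint, so these also give at most $C\|1_Ug\|_p^p$. The cubes $U$ are
disjoint, and each lies in just one $\cC(T)$. Hence
$\sum_{T\in\cR(Q,f)}Y_T(g)^p\le C\int_Q|f|^r$, and \eqref{Y} is proved.

Finally, for $S\in\cC(T)$ and with $\beta_P=\beta_P(c)$,
\[
 (D_S-\tilde D_S)c=\beta_S\Bigl(\gamma_S-\sum_{\text{inner}}\gamma_{S'}\Bigr)
 +\sum_{\text{inner}}(\beta_S-\beta_{S'})\gamma_{S'}
 -\sum_{\text{outer}}\beta_{S'}\gamma_{S'} .
\]
The numbers $\|\gamma_S-\sum_{\text{inner}}\gamma_{S'}\|_p^p$ are admissible, by
(b) for the family $\cS\cap\cC(T)$ and the function $1_Uc_T$. So are the numbers
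$\rho_{S'}$ for outer $S'$, because those lying in one corona are disjoint. Thus
\eqref{emb} controls the first and third terms. For the second,
\[
 |\beta_S-\beta_{S'}|\le2|x_S(c)-x_{S'}(c)|+2|\beta_S|\,|x_S(c_T)-x_{S'}(c_T)| .
\]
The first summand is covered by the second part of \eqref{Y}. By the first part,
the numbers $\sum_{\text{inner}}|x_S(c_T)-x_{S'}(c_T)|^p\mu(S')$ are admissible,
so \eqref{emb} covers the other summand.
\end{proof}

Apply the lemma to $X=\{\Lambda\pi\mid\deg\pi\le m\}$. For $G\in\cG$, let
$A_G(c)$ be the supremum of $|\la c,\Theta z^G\ra|$ over $\|z^G\|\le1$, and put
$A_P=0$ for $P\notin\cG$. Duality, \eqref{pyth} and \eqref{synth} give, for
$f=\Lambda\pi$,
\[
 \sum_{G\subset Q}A_G(Jf)^p\le C\|\cL_Q(\pi,\pi)\|^p_{F^s_{p,q}}\le C\int_Q|f|^r ,
\]
the last step being \eqref{I}. By (c) and \eqref{pyth},
\[
 \sum_G|\la E_Gc,\Theta z^G\ra|\le C\|c\|_p\|z\| .
\]

For the remainders, write $R_Gc=\sum_{G'\subset G}D_{G'}c$, using the family
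$\cG$. Suppose $G'$ lies $j\ge1$ generations of $\cG$ below $G$. Any
$P\in\cC(G)$ that meets $G'$ contains it, and $\ell(G')\le2^{-j}\ell(P)$. Since
$D_{G'}c\perp X$, estimate \eqref{tay} gives
\[
 |\la D_{G'}c,\Theta z^G\ra|\le C2^{-j}\int|D_{G'}c|\,\Omega_G .
\]
This also holds, trivially, for $j=0$. For fixed $j$, the cubes $G'$ below a
given $G$ are disjoint, and $G'$ determines $G$. So H\"older's inequality, (b)
and \eqref{Om} give $\sum_G|\la R_Gc,\Theta z^G\ra|\le C\|c\|_p\|z\|$.

Altogether $|\la c,\Theta z\ra|\le C\|c\|_p\|z\|$. This completes the proof of
Proposition~\ref{trace}, and hence of Theorem~\ref{main}. \qed

\subsection{Proof of Theorem~\ref{ex}}
Take $0\ne\chi\in\cS(\R)$ with spectrum in $[-\frac14,\frac14]$, and set
\[
 B=\sum_{k\ge1}g_k(x)\Phi_k(D),\qquad
 g_k(x)=2^{-k}e^{i2^kx_1}\chi(2^k(x_2-k)).
\]
The symbol of $B$ is in $S^{-1}_{1,1}$, so $\partial_jB$ has type $1,1$ and order
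$0$. Near the spectrum of $g_k$ one has $\Phi_k=1$, while the other $\Phi_l$
vanish. Hence, for $\partial_jB$ and $k\ge1$,
$\tA_k\pi=-g_k\partial_j\pi$ for every polynomial $\pi$. The only non-zero
$b_{\alpha,k}$ are therefore $-g_k$, for $\partial^\alpha=\partial_j$.

With $\sigma=1+1/r$ one may thus take
\[
 |\Lambda v|^r=h(y_2)|\partial_jv|^r,\qquad
 h(y_2)=\Bigl(\sum_k|2^{k/r}\chi(2^k(y_2-k))|^t\Bigr)^{r/t}.
\]
By Minkowski's inequality, $\int_Ih\le C$ for all intervals $I$ of length at most
$1$.

Let $j=1$. If $\deg\pi\le1$, then $\partial_1\pi$ is a constant, which may be
normalised to $1$. For $Q=[x,x+\ell]\times I$,
\[
 \cL_Q(\pi,\pi)=\int_I(\delta_{(x+\ell,y)}-\delta_{(x,y)})h(y)\,dy .
\]
Since $F^\sigma_{r,t}(\R^2)\subset C^{1/p}$, the $p$th power of its norm is at
most $C\ell(\int_Ih)^p\le C\ell\int_Ih$. This is \eqref{I}. By
Theorem~\ref{main}, $\partial_1B$ is bounded for $p\ge2$.

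On the other hand, $h(y_2+k)\ge2^k|\chi(2^ky_2)|^r$, and the latter tends to a
positive multiple of $\delta_0$. By translation invariance, \eqref{tr} therefore
implies
\begin{equation}\label{line}
 \|\partial_jv(\cdot,0)\|_{L_r(\R)}\le C\|v\|_{F^{1+1/r}_{r,t}(\R^2)} .
\end{equation}
The trace on a line maps $F^{1+1/r}_{r,t}(\R^2)$ onto $B^1_{r,r}(\R)$, cf.\
\cite{T}, and this space is not contained in $W^1_r(\R)$ when $r>2$. So
\eqref{line} fails for $j=1$ and $p<2$.

For $j=2$, take $v=\chi(x_1)\sum_{k=1}^J2^{-k}\psi(2^kx_2)$, where
$\psi\in\cS(\R)$ has spectrum in $[\frac78,\frac98]$ and $\psi'(0)=1$. The
left-hand side of \eqref{line} equals $J\|\chi\|_r$. The right-hand side is at
most $C\|\sum_{k\le J}2^{k/r}|\psi(2^k\cdot)|\|_r\le CJ^{1/r}$. So \eqref{line}
fails for every $p$. \qed

\begin{remark}
For $s=d=0$ and $q=2$, Theorem~\ref{main} amounts to the $T(1)$ theorem of David
and Journ\'e \cite{DJ}, and the proof of Proposition~\ref{red} is the familiar
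expansion of a singular integral into paraproducts. Han and Hofmann \cite{HH}
pointed to the lack of necessary and sufficient conditions for paraproducts on
smoothness spaces; a capacitary result for $p=2$ is in \cite{CM}. For Sobolev
spaces of integer order, Di Plinio, Green and Wick \cite{DGW} characterised the
bounded paraproducts in the supercritical range, and obtained restricted strong
type results otherwise; see also \cite{DP}. These conditions concern one
paraproduct symbol at a time, whereas Theorem~\ref{ex} shows that the direction
of differentiation must in general be taken into account.

Scalar trace inequalities were characterised by Maz'ya, cf.\ \cite{MS}, and by
Kerman and Sawyer \cite{KS}. For $p=2$, Lemma~\ref{proj}(c) corresponds to the
matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}, who used a
Bellman function. Lemma~\ref{maj} is in the spirit of convex body domination
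\cite{NPTV}. Testing on families of cubes, as in \eqref{II}, follows an idea from
two-weight theory, cf.\ Vuorinen \cite{Vuo}.
\end{remark}

\end{document}
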